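\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Gh{\mathcal{G}_h}
\def\Fh{\mathcal{F}_h}
\def\PP{\mathcal{P}}
\def\Nh{\mathcal{N}_h}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Best robust order of finite element schemes]{The best robust $L^2$ order of finite element schemes for the convection--diffusion and Navier--Stokes problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For convection-dominated problems, stabilized finite element schemes of degree $k$ converge in $L^2$ with order $k+\frac12$, uniformly in the diffusion, when the solution is bounded in $H^{k+1}$. It has been open whether some scheme reaches the order $k+1$ on general meshes. In this paper, we show that no scheme with piecewise polynomial test functions does, whatever its trial space or stabilization. For test degree $p\geqslant k$, the best possible order for the convection--diffusion problem is
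$$
k+1-\frac{k+1}{k+p+2},
$$
which is $k+\frac12$ for $p=k$. The same barrier holds for the velocity in the two- and three-dimensional Navier--Stokes equations. It is present on uniform meshes, and some power of $h$ is lost for the scalar problem on every quasi-uniform mesh. A scheme built on adjoint continuity against a partner space attains the order above with a polynomial partner, and the order $k+1$ with a partner that follows the streamlines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\geqslant2$, be a bounded Lipschitz polytope. The convection--diffusion problem asks for $u$ such that
\begin{equation}\label{eq:cd}
Lu:=-\eps\Delta u+\beta\cdot\nabla u+\sigma u=f\ \ \mbox{in}\ \Omega,\qquad u=0\ \ \mbox{on}\ \partial\Omega.
\end{equation}
With $\eps$ small, it is the basic model for transport by a flow, and for the incompressible Navier--Stokes equations at high Reynolds number,
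\begin{equation}\label{eq:ns}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla P=f,\quad \dv u=0,\quad u|_{\partial\Omega}=0,\quad u(0)=u_0.
\end{equation}
An error estimate is called \emph{robust} if its constant does not depend on $\eps$ or $\nu$.

The usual way to robust estimates is stabilization. Since the analyses of the streamline diffusion and discontinuous Galerkin methods in \cite{JNP,JP}, the standard result for degree $k$ and $\eps\leqslant h$ has been
\begin{equation}\label{eq:half}
\|u-u_h\|_{L^2}\leqslant Ch^{k+1/2}\|u\|_{H^{k+1}}.
\end{equation}
The same order is known for the velocity in \eqref{eq:ns}; see \cite{BF} and the survey \cite{GJN}. Best approximation is half an order better, so one asks for a scheme that satisfies, on general meshes and robustly,
\begin{equation}\label{eq:opt}
\|u-u_h\|_{L^2}\leqslant Ch^{k+1}\|u\|_{H^{k+1}}.
\end{equation}
This is among the open questions of Roos and Stynes \cite{RS}; see also \cite{JKN}. For \eqref{eq:ns}, Garc\'ia-Archilla, John and Novo \cite{GJN} conclude that the existence of a robust method of optimal order for the kinetic energy is open. We understand both questions with norms of order $k+1$ on the right-hand side. Some such convention is necessary: given one more derivative, one can compute with degree $k+1$ and project.

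The earlier results known to us concern particular schemes or particular meshes. Peterson \cite{Pe} and Richter \cite{Ri2} constructed meshes on which the discontinuous Galerkin method loses the half order, and Zhou \cite{Zh} did so for streamline diffusion. The order $k+1$ holds on certain structured meshes under additional regularity \cite{Ri1}, and on meshes fitted to the flow \cite{CDG}. Fractional orders for data of limited smoothness are classical for translation-invariant difference schemes \cite{BTW}. None of these results excludes that a new stabilization, trial space or postprocessing yields \eqref{eq:opt}.

Our scheme for the upper bounds draws on the work of Dong and Zhang \cite{DZ} on the Hodge-Laplace problem, which develops an earlier idea of Zhang. They take an integration-by-parts identity against a \emph{partner space} as the definition of a nonconforming space, and call this \emph{adjoint continuity}. The partner then determines the discrete kernel, estimates are transferred from the partner by duality, and the constraints are resolved by functions supported on two cells. Our lower bounds for $L$ can be phrased in similar terms, with the test space of a scheme as the partner. The functions that satisfy the homogeneous adjoint identity against all piecewise polynomials of degree $p$ form a kernel $\Nh$, whose elements no such scheme can tell from zero. Therefore \eqref{eq:opt} requires a Poincar\'e inequality of order $h^{k+1}$ on $\Nh$.

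We prove that this inequality fails, and we find the true constant. The mechanism is local. A piecewise polynomial that is constant along the flow on two cells is a single polynomial, provided that their common face is transversal to the flow. By duality, every functional of the jump across that face is the load of a function supported on the two cells. A wave that oscillates across the streamlines has a load made of such functionals only, so its load can be cancelled. The results are as follows.
\begin{itemize}
\item On meshes transversal to the flow, no scheme of test degree $p$ has a robust order above $k+1-\frac{k+1}{k+p+2}$, and \eqref{eq:opt} fails whenever the P\'eclet number $h/\eps$ is unbounded (Theorem~\ref{thm:lower}). On an arbitrary mesh, a power of $h$ is lost for at least half of the flow directions (Theorem~\ref{thm:every}).
\item The same barrier on transversal meshes holds for \eqref{eq:ns} (Theorem~\ref{thm:ns}). Both questions thus have a negative answer for all schemes with piecewise polynomial test functions, linear or not.
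\item For \eqref{eq:cd}, a scheme with trial degree $k$ attains the lower bound. It satisfies \eqref{eq:opt} once the polynomial partner is replaced by splines in streamline coordinates (Theorem~\ref{thm:upper}).
\end{itemize}

Several other ideas are borrowed. Bounding an error from below by two solutions with the same data is the basic device of information-based complexity \cite{TWW}. Moment-preserving liftings are familiar from nonconforming methods; see, e.g., \cite{VZ}. Our scheme combines residual minimization in an adjoint norm \cite{DHSW} with primal-dual stabilization \cite{Bu}. Its analysis uses a negative norm estimate followed by smoothing, as in \cite{CLSS}, and test functions that follow the flow appear in \cite{CRHE}.

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:main} states the theorems. The lower bounds are proved in Section~\ref{sec:lower} for \eqref{eq:cd} and in Section~\ref{sec:ns} for \eqref{eq:ns}. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:conc} discusses the scope of the results.

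\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
The domain $\Omega$ is either the torus $\mathbb{T}^d=\mathbb{R}^d/\mathbb{Z}^d$, in which case all boundary terms are absent, or a connected Lipschitz polytope with closure in $(0,1)^d$. We write $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ product, the $L^2$ norm and the maximum norm; a subscript indicates a set other than $\Omega$. The coefficients $\beta$ and $\sigma$ are smooth on $\mathbb{T}^d$, with $\sigma-\frac12\dv\beta>0$, and $\beta\neq0$ on $\overline\Omega$. In the \emph{model case}, $\beta$ is a constant unit vector and $\sigma=1$. Throughout,
$$
p\geqslant k\geqslant1,\qquad s:=k+1,\qquad \alpha:=k+1-\frac{k+1}{k+p+2}.
$$

The meshes $\Gh$ are conforming, simplicial, shape regular and quasi-uniform, and $h$ is sufficiently small. Constants, and the threshold for $h$, may depend on the fixed data, on the mesh regularity and on the order of a derivative. They never depend on $h$, $\eps$ or $\nu$.

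Let $\Fh$ be the set of interior faces. For $F=T^+\cap T^-\in\Fh$, the unit normal $n_F$ points into $T^+$. The mesh is \emph{$\gamma$-transversal} to a unit vector $\beta$ if $|\beta\cdot n_F|\geqslant\gamma>0$ for all $F\in\Fh$. For example, the uniform Kuhn triangulations of a cube are transversal to every $\beta$ whose components are nonzero and pairwise distinct.

Denote the barycenters by $x_T$ and $x_F$. We fix $\rho=ch$ so small that $B_T:=B(x_T,\rho)\Subset T$, and that the balls $B_F:=B(x_F,\rho)$ are pairwise disjoint and lie in the interior of $T^+\cup T^-$.

\subsection{Piecewise polynomials and a smoothing operator}
Let $\PP_p$ be the polynomials of degree at most $p$, let $\PP_p(\Gh)$ be the discontinuous piecewise polynomials, and let $\Pi_h$ be the $L^2$ projection onto $\PP_p(\Gh)$. Jumps and averages of traces are $[\cdot]$ and $\{\cdot\}$, and $D_h$ is the cell-wise derivative. For $v\in\PP_p(\Gh)$, the difference of the two polynomials at a face is
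$$
\jp{v}_F:=v|_{T^+}-v|_{T^-}\in\PP_p(\mathbb{R}^d).
$$
For a linear functional $\lambda$ on $\PP_p$ or $\PP_p^d$, put $|\lambda|_F:=\sup_{\pi\neq0}|\lambda(\pi)|/\|\pi\|_{L^1(B_F)}$.

The open vertex stars cover $\overline\Omega$ with Lebesgue number at least $ch$. Fix a smooth partition of unity $\{\varphi_a\}$ subordinate to them, with $|D^j\varphi_a|\leqslant Ch^{-j}$, and one cell $T_a$ at each vertex $a$. As $\Omega$ is Lipschitz, any two cells of a star are joined within the star by a chain of cells with common faces. For $r\geqslant1$ and $e$ piecewise in $H^r$, define
$$
|e|_{r,h}^2:=\|D^r_he\|^2+\sum_{F\in\Fh}\sum_{j<r}h^{2(j-r)+1}\|[D_h^je]\|_F^2.
$$

\begin{lemma}\label{lem:J}
There is a linear operator $J_r$ with values in $C^\infty(\overline\Omega)$ such that
$$
\|D^j_h(e-J_re)\|\leqslant Ch^{r-j}|e|_{r,h}\ \ (j\leqslant r),\qquad \|D^jJ_re\|\leqslant Ch^{r-j}|e|_{r,h}\ \ (j\geqslant r).
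$$
\end{lemma}
\begin{proof}
Let $e_T\in\PP_{r-1}$ be the $L^2(T)$ projection of $e$, and put $J_re:=\sum_a\varphi_ae_{T_a}$. By equivalence of norms, the trace inequality and the Bramble--Hilbert lemma, $\|e_{T^+}-e_{T^-}\|_{T^\pm}$ is at most $Ch^r$ times the contribution of $T^+$, $T^-$ and their common face to $|e|_{r,h}$. On $T$ we have $J_re-e_T=\sum_a\varphi_a(e_{T_a}-e_T)$. Summing along chains in the stars gives both bounds.
\end{proof}

\subsection{The adjoint identity and its kernel}
The formal adjoint of $L$ is $L^*v=-\eps\Delta v-\dv(\beta v)+\sigma v$. For smooth $u$ and $v\in\PP_p(\Gh)$,
\begin{equation}\label{eq:adj}
(Lu,v)=\sum_{T\in\Gh}\Big[(u,L^*v)_T+(u,(\beta\cdot n)v+\eps\partial_nv)_{\partial T}-\eps(\partial_nu,v)_{\partial T}\Big].
\end{equation}
Its kernel is
$$
\Nh:=\{u\in C_c^\infty(\Omega):\ \mbox{\eqref{eq:adj} vanishes for all}\ v\in\PP_p(\Gh)\}=\{u\in C_c^\infty(\Omega):\Pi_hLu=0\}.
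$$

\begin{definition}
A \emph{scheme of test degree $p$} for \eqref{eq:cd} is any rule that produces $u_h\in L^2(\Omega)$ from the mesh, the coefficients and $\Pi_hf$. For \eqref{eq:ns}, it is any rule that produces a velocity from the mesh, $\nu$, the exact $u_0$ and the function $t\mapsto\Pi_hf(t)$.
\end{definition}

We do not assume linearity, locality or stability. In the model case, the definition covers the streamline diffusion, interior penalty, local projection, discontinuous Galerkin and algebraic flux correction methods, and Petrov--Galerkin methods with enriched polynomial test spaces. Any postprocessing, and for \eqref{eq:ns} any time discretization, is allowed.

\begin{lemma}\label{lem:fool}
If $u\in\Nh$, then every scheme of test degree $p$ has an $L^2$ error of at least $\|u\|$ for one of the two exact solutions $u$ and $-u$.
\end{lemma}
\begin{proof}
Both solutions give the same $u_h$, and $2\|u\|\leqslant\|u-u_h\|+\|-u-u_h\|$.
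\end{proof}

\section{The main results}\label{sec:main}

This section contains the statements. Their proofs occupy Sections~\ref{sec:lower}--\ref{sec:upper}.

\subsection{Lower bounds for the convection--diffusion problem}
For $0<\eps\leqslant h$, define
\begin{equation}\label{eq:ell}
\Lambda:=\min\Big\{h^{-\frac1{k+p+2}},\ (h/\eps)^{\frac1{k+p}}\Big\}\geqslant1,\qquad \ell:=\Lambda h.
\end{equation}
If $\eps\leqslant h^2$, then $\ell^{k+1}=h^\alpha$. Since $1\leqslant h\Lambda^{s+p+1}+(\eps/h)\Lambda^{s+p-1}\leqslant2$, we have
\begin{equation}\label{eq:bal}
h^{s+p}\leqslant \ell^{s+p+1}(1+\eps\ell^{-2})\leqslant 2h^{s+p}.
\end{equation}

\begin{theorem}\label{thm:lower}
In the model case, let $\Gh$ be $\gamma$-transversal to $\beta$, and let $0<\eps\leqslant h$. There exists $u\in\Nh$ such that
$$
\|u\|_{W^{k+1,\infty}}\leqslant1\quad\mbox{and}\quad \|u\|\geqslant c\,\ell^{k+1},
$$
where $c>0$ depends on $\gamma$. Consequently, no scheme of test degree $p$ has a robust order above $\alpha$ for solutions bounded in $W^{k+1,\infty}$. Moreover, \eqref{eq:opt} fails along every sequence with $h\to0$ and $h/\eps\to\infty$.
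\end{theorem}

The next theorem makes no transversality assumption.

\begin{theorem}\label{thm:every}
Consider the model case. For every mesh $\Gh$, there is a set of directions $\beta$, of at least half the measure of the unit sphere, with the following property. For $0<\eps\leqslant h^{p+3}$, there exists $u\in\Nh$ such that
$$
\|u\|_{W^{k+1,\infty}}\leqslant1\quad\mbox{and}\quad\|u\|\geqslant c\,h^{k+1-\eta},\qquad \eta:=\frac{k+1}{k+1+(d+1)(p+1)}.
$$
\end{theorem}

\begin{remark}
The solutions above depend on $h$. For linear schemes, one fixed solution suffices. Take $\gamma$-transversal meshes with $h\to0$, and $\eps=\eps_h\leqslant h^2$. The maps $u\mapsto|\log h|\,h^{-\alpha}(u-u_h)$ from $H^{k+1}\cap H^1_0$ to $L^2$ have unbounded norms. By the Banach--Steinhaus theorem, there is one $u$ whose error is not $\mathcal{O}(h^{\alpha'})$ for any $\alpha'>\alpha$.
\end{remark}

\subsection{A lower bound for the Navier--Stokes problem}
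Let $d\in\{2,3\}$. Fix a solenoidal field $U\in C_c^\infty(\Omega)^d$ that equals a unit vector $\beta$ on a ball $D$. Then $(U,0)$ is a steady solution of \eqref{eq:ns} with the force $f_0:=-\nu\Delta U+U\cdot\nabla U$.

\begin{theorem}\label{thm:ns}
Fix $t_*>0$, an integer $m\geqslant0$, and $\gamma>0$. There exist $M,c>0$ with the following property. If $\Gh$ is $\gamma$-transversal to $\beta$ and $0<\nu\leqslant h^2$, then \eqref{eq:ns} has a smooth solution $(u,P)$ on $[0,t_*]$, with a force $f$, such that
$$
u(0)=U,\qquad \Pi_hf(t)=\Pi_hf_0\ \ \mbox{for all}\ t,\qquad \|u(t_*)-U\|\geqslant c\,h^\alpha,
$$
and
\begin{equation}\label{eq:nsnorm}
\max_{i\leqslant m}\ \sup_{t\leqslant t_*}\big(\|\partial_t^iu\|_{H^{k+1}}+\|\partial_t^iu\|_{W^{1,\infty}}+\|\partial_t^iP\|_{H^{k+1}}\big)\leqslant M.
\end{equation}
Consequently, every scheme of test degree $p$ has a velocity error of at least $\frac c2h^\alpha$ in $L^2$ at time $t_*$, either for $(U,0)$ or for $(u,P)$.
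\end{theorem}

Thus there is no robust estimate of order $k+1$ whose constant is bounded on bounded sets of the norms in \eqref{eq:nsnorm}. For $p=k$, the known order $k+\frac12$ cannot be improved.

\subsection{A finite element scheme by adjoint continuity}
Let the partner $\Sigma_h\subset H^1(\Omega)$ be a finite-dimensional space of piecewise $H^2$ functions. With $[\partial_nv]$ the sum of the two outward normal derivatives, define
\begin{align*}
b_h(w,v)&:=\sum_T(w,L^*v)_T+\eps\sum_{F\in\Fh}(\{w\},[\partial_nv])_F-\eps(\partial_nw,v)_{\partial\Omega},\\
\tn{v}^2&:=\sum_T\|L^*v\|_T^2+\eps^2h^{-1}\sum_{F\in\Fh}\|[\partial_nv]\|_F^2+\eps^2h^{-3}\|v\|^2_{\partial\Omega}.
\end{align*}
The latter is a norm, since $\tn{v}=0$ means $v\in H^2\cap H^1_0$ and $L^*v=0$. By \eqref{eq:adj}, a solution $u\in H^2$ of \eqref{eq:cd} satisfies $b_h(u,v)=(f,v)$. The scheme reads: find $u_h\in\PP_k(\Gh)$ that minimizes
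\begin{equation}\label{eq:scheme}
w\longmapsto\sup_{0\neq v\in\Sigma_h}\frac{|(f,v)-b_h(w,v)|^2}{\tn{v}^2}+h^{2s}|w|_{s,h}^2+h\|w\|_{\partial\Omega}^2.
\end{equation}
The equation enters only through the adjoint identity. Unlike in \cite{DZ}, that identity is imposed by least squares, and jump terms are added. The functional is quadratic, so the scheme is linear. We consider two partners.
\begin{itemize}
\item The \emph{polynomial partner} is $\Sigma_h=\PP_p(\Gh)\cap H^1(\Omega)$. It gives a scheme of test degree $p$.
\item For the \emph{streamline partner}, cover $\overline\Omega$ by finitely many charts $\Phi_i:O_i\to\mathbb{R}^d$, independent of $h$, in which $\beta\cdot\nabla=\partial_1$. Let $\{B_\mu\}$ be the tensor-product quadratic B-splines on $h\mathbb{Z}^d$. Then $\Sigma_h$ is spanned by the functions $B_\mu\circ\Phi_i$ with $\operatorname{supp}B_\mu\subset\Phi_i(O_i)$. These $\mathcal{O}(h^{-d})$ locally supported functions do not depend on $k$ or $\eps$.
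\end{itemize}

\begin{theorem}\label{thm:upper}
Let $0<\eps\leqslant h$ if $\Omega=\mathbb{T}^d$, and $0<\eps\leqslant h^2$ if $\Omega$ is a polytope. Let $u\in H^{k+1}(\Omega)$ solve \eqref{eq:cd}. On any mesh $\Gh$, the minimizer $u_h$ of \eqref{eq:scheme} is unique in the following two cases, and
\begin{enumerate}
\item[(a)] $\|u-u_h\|\leqslant C\ell^{k+1}\|u\|_{H^{k+1}}$ for the polynomial partner, in the model case;
\item[(b)] $\|u-u_h\|\leqslant Ch^{k+1}\|u\|_{H^{k+1}}$ for the streamline partner, with general coefficients.
\end{enumerate}
\end{theorem}

By (a), Theorem~\ref{thm:lower} is sharp for all $p\geqslant k$, and on the torus it is sharp for all $\eps\leqslant h$. By (b), the loss is caused by the partner and not by the trial space.

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:every}}\label{sec:lower}

In this section, we are in the model case.

\subsection{Technical preparation}
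A derivative of order $p+1$ acts on $\PP_p(\Gh)$ only through jumps.

\begin{lemma}\label{lem:loc}
Let $\xi$ be a unit vector, and let $\psi\in C_c^\infty(\Omega)$ satisfy $\|D^j\psi\|_\infty\leqslant Ah^{p+1-j}$ for $j\leqslant p+1$. There are functionals $\lambda_F$, linear in $\psi$, such that $|\lambda_F|_F\leqslant CA$ and
$$
(\partial_\xi^{p+1}\psi,v)=\sum_{F\in\Fh}\lambda_F(\jp{v}_F)\qquad\forall\,v\in\PP_p(\Gh).
$$
Moreover, $\lambda_F=0$ unless $F$ is within distance $Ch$ of $\operatorname{supp}\psi$.
\end{lemma}
\begin{proof}
Write $\partial_\xi^{p+1}\psi=\sum_ag_a$ with $g_a:=\partial_\xi^{p+1}(\varphi_a\psi)$. Then $\|g_a\|_\infty\leqslant CA$ and $g_a\perp\PP_p$. Hence
$$
(g_a,v)=\sum_{T\ni a}(g_a,\ v|_T-v|_{T_a})_T.
$$
Along a fixed chain from $T_a$ to $T$ in the star, the polynomial $v|_T-v|_{T_a}$ is a signed sum of boundedly many $\jp{v}_F$. For these faces, $\|\pi\|_{L^1(T)}\leqslant C\|\pi\|_{L^1(B_F)}$ on $\PP_p$. Collecting the terms of each face defines $\lambda_F$.
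\end{proof}

Conversely, each functional of a jump is the load of a function supported on two cells.

\begin{lemma}\label{lem:two}
There are $c_0,C>0$, independent of $\gamma$, with the following property. Let $|\beta\cdot n_F|\geqslant\gamma$, $\eps\geqslant0$ and $h+\eps/h\leqslant c_0\gamma^{p+1}$. For each functional $\lambda$ on $\PP_p$, there exists $z\in C_c^\infty(B_F)$ such that
$$
(Lz,v)=\lambda(\jp{v}_F)\quad\forall\,v\in\PP_p(\Gh),\qquad \|D^jz\|_\infty\leqslant C\gamma^{-p-1}h^{1-j}|\lambda|_F.
$$
\end{lemma}
\begin{proof}
Map $B_F$ onto the unit ball $B$ by a similarity that takes $n_F$ to $e_d$. The operator $\rho L$ becomes $\hat L=\beta\cdot\nabla+\rho-(\eps/\rho)\Delta$, with $|\beta_d|\geqslant\gamma$. Let $B^\pm$ be the half balls and $B^0$ the disc between them. The polynomial moments on $B^+$, $B^-$ and $B^0$ are linearly independent functionals on $C_c^\infty(B)$. So we can fix a finite-dimensional space $Z\subset C_c^\infty(B)$, orthogonal to $\PP_p$, in which the moments of degree at most $p$ on $B^+$ and on $B^0$ can be prescribed freely.

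Let $z\in Z$. As $\hat L^*\PP_p\subset\PP_p$, we have $\hat Lz\perp\PP_p$, and so $(\hat Lz,v)_B=(\hat Lz,\jp{v}_F)_{B^+}$. For $\pi\in\PP_p$, the adjoint identity
$$
(\beta\cdot\nabla z,\pi)_{B^+}=-(z,\beta\cdot\nabla\pi)_{B^+}-\beta_d(z,\pi)_{B^0}
$$
gives
$$
S:=\sup_{0\neq z\in Z}\frac{(\beta\cdot\nabla z,\pi)_{B^+}}{\|z\|_B}\geqslant c\big(\|\beta\cdot\nabla\pi\|_B+\gamma\|\pi\|_{B^0}\big).
$$
Write $\pi=\sum_{j\leqslant p}x_d^j\pi_j(x_1,\dots,x_{d-1})$. The coefficient of $x_d^j$ in $\beta\cdot\nabla\pi$ is $(j+1)\beta_d\pi_{j+1}+\beta\cdot\nabla\pi_j$. Therefore
$$
\|\pi_0\|_{B^0}\leqslant C\gamma^{-1}S,\qquad\|\pi_{j+1}\|_{B^0}\leqslant C\gamma^{-1}(S+\|\pi_j\|_{B^0}),
$$
and $S\geqslant c\gamma^{p+1}\|\pi\|_B$. Replacing $\beta\cdot\nabla$ by $\hat L$ changes $S$ by at most $C(h+\eps/h)\|\pi\|_B$, so this bound persists if $c_0$ is small. By duality, $z\mapsto(\hat Lz,\cdot)_{B^+}$ maps $Z$ onto the dual of $\PP_p$, with a right inverse of norm at most $C\gamma^{-p-1}$. Scaling back completes the proof.
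\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Let $\Lambda_0$ be a large constant, depending on $\gamma$. Suppose first that $\Lambda\geqslant\Lambda_0$. By \eqref{eq:ell}, the numbers $h$, $\eps/h$ and $\ell$ are at most $1/\Lambda_0$, so Lemma~\ref{lem:two} applies to every face.

In a fixed ball $D\Subset\Omega$, choose Cartesian coordinates with $\beta=e_1$, and fix $0\neq\chi\in C_c^\infty(D)$. Define
$$
\Psi:=\ell^{s+p+1}\chi(x)\cos(x_2/\ell),\qquad w:=\partial_2^{p+1}\Psi.
$$
Then $\|D^jw\|_\infty\leqslant C\ell^{s-j}$. The term in which all derivatives fall on the cosine dominates, so $\|w\|\geqslant c\ell^s$. We have $Lw=\partial_2^{p+1}\psi$ with $\psi:=L\Psi$. The derivative $\partial_1$ acts only on $\chi$, so \eqref{eq:bal} gives
$$
\|D^j\psi\|_\infty\leqslant C\ell^{s+p+1-j}(1+\eps\ell^{-2})\leqslant Ch^{s+p-j}.
$$
Apply Lemma~\ref{lem:loc} with $A=Ch^{s-1}$, and then Lemma~\ref{lem:two} to each $\lambda_F$. The sum $z$ of the resulting functions, whose supports are disjoint, satisfies
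$$
\Pi_hLz=\Pi_hLw,\qquad\|D^jz\|_\infty\leqslant Ch^{s-j}.
$$
Hence $u:=w-z$ belongs to $\Nh$, and $\|u\|_{W^{s,\infty}}\leqslant C$. For $\Lambda_0$ large,
$$
\|u\|\geqslant c\ell^s-Ch^s\geqslant\tfrac c2\ell^s.
$$

If $\Lambda\leqslant\Lambda_0$, fix $0\neq b\in C_c^\infty(B)$ orthogonal to $\PP_p$, and take $u:=h^s\sum_Tb((x-x_T)/\rho)$. Then $u\in\Nh$ by \eqref{eq:adj}, $\|u\|_{W^{s,\infty}}\leqslant C$, and $\|u\|\geqslant ch^s\geqslant c\Lambda_0^{-s}\ell^s$.

In both cases we normalize $u$. The consequences follow from Lemma~\ref{lem:fool}. \qed

\subsection{Proof of Theorem \ref{thm:every}}
We place the load of the wave away from the faces that are nearly parallel to the flow. In this proof only, put
$$
\Lambda:=h^{-\frac1{s+(d+1)(p+1)}},\qquad\ell:=\Lambda h,\qquad\gamma:=c_1\Lambda^{-d},
$$
with a small constant $c_1$. Then $\ell^s=h^{s-\eta}$, and $h\leqslant c_0\gamma^{p+1}$ for small $h$.

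Call $F$ \emph{bad} if $|\beta\cdot n_F|<\gamma$. A given face is bad for a fraction at most $C\gamma$ of the directions. By Markov's inequality, for at least half of the directions there are at most $C\gamma h^{-d}=Cc_1\ell^{-d}$ bad faces. Fix such a direction, and coordinates $x=(x_1,x')$ with $\beta=e_1$.

In a fixed ball $D\Subset\Omega$, take a coordinate cube made of $(3N)^d$ subcubes of side $\ell$, with $N\ell$ bounded above and below. Call a subcube bad if it is within the distance $Ch$ of Lemma~\ref{lem:loc} from a bad face, and good otherwise. There are at most $Cc_1N^d$ bad subcubes. For $c_1$ small, at least half of the columns parallel to $e_1$ therefore contain at most $N/2$ bad subcubes.

In each such column $\kappa$, select $\lceil N/2\rceil$ good subcubes in the first third and as many in the last third. Fix a nonzero bump $\theta\geqslant0$ in $C_c^\infty(0,1)$. Let $\chi_\kappa(x_1)$ be the compactly supported function whose derivative is a translate of $\theta(x_1/\ell)$ on each subcube selected in the first third, a translate of $-\theta(x_1/\ell)$ on each one selected in the last third, and zero elsewhere. Then $|\chi_\kappa|\leqslant C$, and $\chi_\kappa\geqslant c$ on the middle third. Fix $0\neq\vartheta\in C_c^\infty((0,1)^{d-1})$, let $x'_\kappa$ be the corner of the cross-section of $\kappa$, and set
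$$
\Psi:=\ell^{s+p+1}e^{-x_1}\sum_\kappa\chi_\kappa(x_1)\,\vartheta\big((x'-x'_\kappa)/\ell\big),\qquad w:=\partial_2^{p+1}\Psi.
$$
Again $\|D^jw\|_\infty\leqslant C\ell^{s-j}$ and $\|w\|\geqslant c\ell^s$.

Let $L_0:=\partial_1+1$. The function $L_0\Psi$ is obtained from $\Psi$ by replacing $\chi_\kappa$ with $\chi_\kappa'$. It is thus supported in good subcubes, and Lemma~\ref{lem:loc} applies to it with $A=C\ell^s\Lambda^{p+1}$. Lemma~\ref{lem:two} with $\eps=0$ gives $z$ such that $\Pi_hL_0(w-z)=0$ and
$$
\|D^jz\|_\infty\leqslant C\gamma^{-p-1}\ell^s\Lambda^{p+1}h^{1-j}\leqslant Ch^{s-j}.
$$

It remains to account for the diffusion. On $\PP_p(T)$, the operator $1-L^*=\partial_1+\eps\Delta$ has norm at most $C/h$, and its power $p+1$ vanishes. So $L^*$ is invertible there, with inverse of norm at most $Ch^{-p}$. Choose $y$ as a sum of functions in the spaces $C_c^\infty(B_T)$, with the moments
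$$
(y,q)_T=\eps\big(\Delta(w-z),(L^*)^{-1}q\big)_T\qquad\forall\,q\in\PP_p,\ T\in\Gh.
$$
By scaling, this can be done with $\|D^jy\|_\infty\leqslant C\eps\ell^{s-2}h^{-p-j}\leqslant Ch^{s-j}$. Then $u:=w-z+y$ belongs to $\Nh$, with $\|u\|_{W^{s,\infty}}\leqslant C$ and $\|u\|\geqslant c\ell^s-Ch^s$. Since $\Lambda\to\infty$ as $h\to0$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:ns}}\label{sec:ns}

The corrections must now be solenoidal, and the nonlinear term must be cancelled exactly. Constants in this section may depend on $\gamma$, $U$, $m$ and $t_*$. The partner is
$$
Z_h:=\{v\in\PP_p(\Gh)^d:\ (v,\nabla q)=0\ \ \forall\,q\in H^1(\Omega)\}.
$$
Its elements are solenoidal in each cell. Their normal components are continuous across faces and vanish on $\partial\Omega$.

\subsection{Solenoidal correctors and liftings}

\begin{lemma}\label{lem:twodiv}
Let $|\beta\cdot n_F|\geqslant\gamma$. For each functional $\lambda$ on $\PP_p^d$, there exists a solenoidal $z\in C_c^\infty(B_F)^d$, linear in $\lambda$ and orthogonal to $\PP_p^d$, such that
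$$
(\beta\cdot\nabla z,v)=\lambda(\jp{v}_F)\quad\forall\,v\in Z_h,\qquad\|D^jz\|_\infty\leqslant Ch^{1-j}|\lambda|_F.
$$
\end{lemma}
\begin{proof}
Scale as in Lemma~\ref{lem:two}. The jumps of elements of $Z_h$ lie in
$$
Y:=\{\pi\in\PP_p^d:\ \dv\pi=0,\ \ \pi\cdot e_d=0\ \mbox{on}\ B^0\}.
$$
Let $Z$ be the space of solenoidal fields in $C_c^\infty(B)^d$ that are orthogonal to $\PP_p^d$. For $z\in Z$, we have $(\beta\cdot\nabla z,v)_B=(\beta\cdot\nabla z,\jp{v}_F)_{B^+}$.

Suppose that $\pi\in Y$ satisfies $(\beta\cdot\nabla z,\pi)_{B^+}=0$ for all $z\in Z$. Let $\pi^+$ equal $\pi$ on $B^+$ and zero on $B^-$. Since $Z$ is cut out of the solenoidal test fields by finitely many moments, there is $q\in\PP_p^d$ such that $\beta\cdot\nabla\pi^+-q$ annihilates all solenoidal test fields. Hence $\beta\cdot\nabla\curl\pi^+=\curl q$ in the sense of distributions. The polynomial $\curl q$ vanishes on $B^-$, so it is zero. Thus $\curl\pi^+$ is invariant along $\beta$ and vanishes on $B^-$. As $\beta_d\neq0$, it vanishes near the origin. Also $\dv\pi^+=0$, because $\pi\in Y$. So $\pi^+$ is harmonic near the origin, and analyticity gives $\pi=0$.

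It follows that $z\mapsto(\beta\cdot\nabla z,\cdot)_{B^+}$ maps a finite-dimensional subspace of $Z$ bijectively onto the dual of $Y$. The same subspace serves for nearby $\beta$, with a uniformly bounded inverse. Compactness of $\{|\beta|=1,\ |\beta_d|\geqslant\gamma\}$ and scaling complete the proof.
\end{proof}

Next we pass from discrete to smooth functions while preserving the terms of the cell-wise adjoint identity.

\begin{lemma}\label{lem:E}
There is a linear map $E:Z_h\to C_c^\infty(\Omega)^d$ such that $\dv Ev=0$, $\Pi_hEv=v$,
$$
\|D^jEv\|+h^{d/2}\|D^jEv\|_\infty\leqslant Ch^{-j}\|v\|,\quad\mbox{and}\quad|(U\cdot\nabla Ev,v)|\leqslant C\|v\|^2.
$$
\end{lemma}
\begin{proof}
We match the fluxes, the face moments and the cell moments in turn.

For $F\in\Fh$, take the unit tangent measure of the broken line from $x_{T^-}$ through $x_F$ to $x_{T^+}$. Mollify it with one fixed kernel whose radius is a small multiple of $h$. The result $\phi_F$ is supported in the interior of $T^+\cup T^-$, and $\dv\phi_F=b_{T^-}-b_{T^+}$, where $b_T$ is the kernel centered at $x_T$. Its flux through $F$ is therefore one. The field $\sum_F(v\cdot n_F,1)_F\,\phi_F$ has the same face fluxes as $v$. It is solenoidal, because the total flux of $v$ out of each cell is zero.

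Next add solenoidal fields in $C_c^\infty(B_F)^d$, so that the moments against $\PP_{p+1}(F)^d$ become those of $\{v\}$. To see that this is possible, let $q\in\PP_{p+1}(F)^d$ annihilate the traces of all such fields. The surface measure with density $q$ is then the gradient in $B_F$ of a function that is constant on each half ball. So $q$ is a constant multiple of $n_F$, and for this $q$ the moments agree already.

Finally add solenoidal fields in $C_c^\infty(B_T)^d$, so that the moments against $\PP_p(T)^d$ become those of $v$. The only polynomials that annihilate these fields are $\nabla q$ with $q\in\PP_{p+1}$. For them the moments agree by Green's formula and the previous step. This defines $Ev$, and the norm bounds follow by scaling.

For the last assertion, we have
$$
(U\cdot\nabla Ev,v)=\sum_T\Big[-(Ev,U\cdot\nabla v)_T+((U\cdot n)Ev,v)_{\partial T\setminus\partial\Omega}\Big].
$$
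Replace $Ev$ by $v$ in the cell terms and by $\{v\}$ in the face terms. In the differences, the moment conditions allow us to subtract $U(x_T)$ from $U$. By inverse and trace inequalities, the sum thus changes by at most $C\|v\|^2$. The new sum is
$$
\sum_T\int_{\partial T\setminus\partial\Omega}(U\cdot n)\big(\{v\}\cdot v-\tfrac12|v|^2\big).
$$
It vanishes, because $\{v\}\cdot v-\frac12|v|^2=\frac12v|_{T^+}\cdot v|_{T^-}$ is single-valued.
\end{proof}

\begin{lemma}\label{lem:P}
For $G\in L^2(\Omega)^d$ orthogonal to $Z_h$, there exists $P\in C^\infty(\overline\Omega)$, linear in $G$, such that $\Pi_h(G+\nabla P)=0$ and $\|P\|_{H^s}\leqslant Ch^{1-s}\|G\|$.
\end{lemma}
\begin{proof}
By the description of $Z_h$, there are multipliers $P_h\in\PP_{p-1}(\Gh)$ and $P_F\in\PP_p(F)$, on all faces and linear in $G$, such that
$$
(G,v)_T=(P_h,\dv v)_T-(P_F,v\cdot n)_{\partial T}=-(\nabla P_h,v)_T+(P_h-P_F,v\cdot n)_{\partial T}
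$$
for all $T$ and $v\in\PP_p^d$. The normal moments of degree $p$ and the moments against $\nabla\PP_{p-1}$ are among the degrees of freedom of the Brezzi--Douglas--Marini element \cite{BBF}. So, by scaling,
$$
\|\nabla P_h\|_T+h^{-1/2}\|P_h-P_F\|_{\partial T}\leqslant C\|G\|_T.
$$
In particular $|P_h|_{1,h}\leqslant C\|G\|$. Start from $J_1P_h$. Add smooth bumps at the face barycenters to match the moments of $P_F$ of degree $p$, and then bumps in the balls $B_T$ to match those of $P_h$ of degree $p-1$. By Lemma~\ref{lem:J} and scaling, the result $P$ satisfies $\|D^jP\|\leqslant Ch^{1-j}\|G\|$ for $j\geqslant1$. Green's formula gives $(\nabla P,v)_T=-(G,v)_T$. It remains to subtract the mean value of $P$.
\end{proof}

\subsection{Construction of the second solution}
Choose coordinates in $D$ with $\beta=e_1$, and define $\ell$ by $\ell^{s+p+1}=h^{s+p}$. Then $\ell^s=h^\alpha\leqslant h^{s-1/2}$. Write
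$$
N(u):=\partial_tu-\nu\Delta u+u\cdot\nabla u,\qquad H:=\partial_t-\nu\Delta.
$$

\medskip\noindent{\bf Step 1: the wave.}
Fix $0\neq\chi\in C_c^\infty(D)$ and a smooth function $\tau(t)$ that vanishes near $t=0$, with $\tau(t_*)=1$. For a constant $\delta\in(0,1]$ to be chosen, put
$$
\Psi:=\delta\tau(t)\,\ell^{s+p+2}(e_1\partial_2-e_2\partial_1)\big(\chi\cos(x_2/\ell)\big),\qquad w:=\partial_2^{p+1}\Psi.
$$
The field $w$ is solenoidal, $\|w(t_*)\|\geqslant c\delta\ell^s$, and
\begin{equation}\label{eq:w}
\|D^jw\|_\infty\leqslant C\delta\ell^{s-j},\qquad\|\partial_1w\|_\infty\leqslant C\delta\ell^s,\qquad\|w\cdot e_2\|_\infty\leqslant C\delta\ell^{s+1}.
\end{equation}
Here and in Step 2, every upper bound also holds for the time derivatives of any fixed order.

\medskip\noindent{\bf Step 2: two local corrections.}
We have $(H+\partial_1)w=\partial_2^{p+1}\psi$ with $\psi:=(H+\partial_1)\Psi$. As $\nu\leqslant\ell^2$, it holds that $\|D^j\psi\|_\infty\leqslant C\delta h^{s+p-j}$. Lemma~\ref{lem:loc}, applied componentwise, and Lemma~\ref{lem:twodiv} give $z^1=\sum_Fz^1_F$ such that
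$$
(\partial_1z^1,v)=((H+\partial_1)w,v)\quad\forall\,v\in Z_h,\qquad\|D^jz^1\|_\infty\leqslant C\delta h^{s-j}.
$$
Each $Hz^1_F$ is orthogonal to $\PP_p^d$, so $(Hz^1_F,v)=(Hz_F^1,\jp{v}_F)_{T^+}$. As $\nu\leqslant h^2$, this functional of the jump has norm at most $C\delta h^s$. Lemma~\ref{lem:twodiv} then gives $z^2$ such that
$$
(\partial_1z^2,v)=(Hz^1,v)\quad\forall\,v\in Z_h,\qquad\|D^jz^2\|_\infty\leqslant C\delta h^{s+1-j}.
$$
The field $a:=w-z^1+z^2$ is solenoidal and supported in $D$, where $U=e_1$. Therefore
$$
(N(U+a)-N(U),v)=(Hz^2+a\cdot\nabla a,v)\qquad\forall\,v\in Z_h.
$$
By \eqref{eq:w}, $|w\cdot\nabla w|\leqslant C\delta\ell^{2s}\leqslant C\delta h^{2s-1}$. The other terms of $a\cdot\nabla a$ are at most $C\delta\ell^sh^{s-1}\leqslant C\delta h^{2s-3/2}$. Let $r$ be the $L^2$ projection of $N(U+a)-N(U)$ onto $Z_h$. Since $s\geqslant2$,
\begin{equation}\label{eq:r}
\|\partial_t^ir\|\leqslant C\delta h^{s+1/2}.
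\end{equation}

\medskip\noindent{\bf Step 3: removal of the remainder.}
We seek $u:=U+a+Ey$, with $y(t)\in Z_h$ and $y(0)=0$, such that $N(u)-N(U)\perp Z_h$. As $\Pi_hEy=y$, this is the ordinary differential equation
$$
y'+A_0y+A_1(t)y+Q(y,y)=-r,
$$
where $A_0y$, $A_1y$ and $Q(y,\bar y)$ are the projections onto $Z_h$ of
$$
U\cdot\nabla Ey,\qquad-\nu\Delta Ey+Ey\cdot\nabla(U+a)+a\cdot\nabla Ey,\qquad Ey\cdot\nabla E\bar y.
$$
Note that $\nu\leqslant h^2$ and $\|\partial_t^ia\|_\infty+h\|\nabla\partial_t^ia\|_\infty\leqslant Ch$. Lemma~\ref{lem:E} thus gives, in the $L^2$ norm,
$$
|(A_0y,y)|\leqslant C\|y\|^2,\qquad\|\partial_t^iA_1\|\leqslant C,\qquad\|Q\|\leqslant Ch^{-1-d/2}\leqslant Ch^{-s-1/2}.
$$
By \eqref{eq:r}, $\tilde y:=h^{-s-1/2}y$ satisfies
$$
\tfrac{d}{dt}\|\tilde y\|\leqslant C(\|\tilde y\|+\|\tilde y\|^2+\delta).
$$
Fix $\delta$ small, independently of $h$ and $\nu$. By Gronwall's lemma, the solution exists on $[0,t_*]$ with $\|\tilde y\|\leqslant1$. It vanishes near $t=0$.

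The operator $A_0$ does not depend on time. So $\partial_t^i\tilde y$, $i\geqslant1$, solves a linear equation whose operator is $A_0$ plus a bounded one, and whose right-hand side is bounded in terms of the lower derivatives. Induction and Gronwall's lemma give
$$
\|\partial_t^iy\|\leqslant Ch^{s+1/2}\qquad(i\leqslant m+1).
$$
Hence $\|\partial_t^iEy\|_{H^s}\leqslant Ch^{1/2}$ and $\|\partial_t^iEy\|_{W^{1,\infty}}\leqslant Ch^{s-(d+1)/2}\leqslant C$. With Steps 1 and 2, this proves \eqref{eq:nsnorm} for the velocity. Moreover, $u(0)=U$, and for small $h$,
$$
\|u(t_*)-U\|\geqslant c\delta\ell^s-Ch^s\geqslant\tfrac12c\delta h^\alpha.
$$

\medskip\noindent{\bf Step 4: the pressure.}
The field $G:=N(u)-N(U)$ is orthogonal to $Z_h$. The bounds above give $\|\partial_t^iG\|\leqslant Ch^{s-1}$ for $i\leqslant m$, the weakest being that for $\partial_1z^1$. Let $P$ be given by Lemma~\ref{lem:P}, and put $f:=N(u)+\nabla P$. Then $\|\partial_t^iP\|_{H^s}\leqslant C$ and $\Pi_hf=\Pi_hN(U)=\Pi_hf_0$.

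A scheme of test degree $p$ returns the same velocity for $(U,0)$ and $(u,P)$, so the last assertion of the theorem follows from the triangle inequality. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{An error representation}
The functional \eqref{eq:scheme} is quadratic and nonnegative, so it has a minimizer $u_h$. We prove the estimates for every minimizer. Uniqueness follows by taking $u=0$.

Put $e:=u-u_h$ and $K:=\|u\|_{H^s}+\|e\|$. By trace inequalities,
\begin{equation}\label{eq:bcont}
|b_h(w,v)|\leqslant C\sum_{j\leqslant2}h^j\|D^j_hw\|\ \tn{v}.
\end{equation}
So \eqref{eq:scheme} is at most $Ch^{2s}\|u\|^2_{H^s}$ at the $L^2$ projection of $u$ onto $\PP_k(\Gh)$. Consequently,
\begin{equation}\label{eq:min}
|e|_{s,h}\leqslant CK,\qquad\|e\|_{\partial\Omega}\leqslant Ch^{s-1/2}K,\qquad|b_h(e,v)|\leqslant Ch^sK\tn{v}\quad\forall\,v\in\Sigma_h.
\end{equation}
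Let $\tilde e$ be $J_se$, extended to $\mathbb{T}^d$ by Stein's extension operator and a fixed cutoff if $\Omega$ is a polytope. By Lemma~\ref{lem:J},
$$
\|\tilde e\|_{H^s(\mathbb{T}^d)}\leqslant CK,\qquad\|\tilde e\|_{\mathbb{T}^d}\leqslant C(\|e\|+h^sK),\qquad\|\tilde e\|_{\partial\Omega}\leqslant Ch^{s-1/2}K.
$$
We use the trace inequality $\|g\|^2_{\partial\Omega}\leqslant C\|g\|\|g\|_{H^1}$, interpolation between $L^2$ and $H^s$, and Young's inequality. Since $s>3/2$, they give, for every $\delta>0$,
\begin{equation}\label{eq:R}
R:=h^sK+h\|\tilde e\|_{H^1}+h^{3/2}\big(\|\nabla\tilde e\|_{\partial\Omega}+\|D_he\|_{\partial\Omega}\big)\leqslant\delta\|e\|+C_\delta h^sK.
\end{equation}

For $\phi\in L^2(\mathbb{T}^d)$, let $z$ solve $L^*z=\phi$ on $\mathbb{T}^d$. Unmarked norms of $z$ and $\phi$ refer to $\mathbb{T}^d$. We have
\begin{equation}\label{eq:dual}
\|z\|+\eps^{1/2}\|z\|_{H^1}+\eps\|z\|_{H^2}+\|\beta\cdot\nabla z\|\leqslant C\|\phi\|.
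\end{equation}
The first two terms are bounded by testing with $z$. For the others, expand $\|\eps\Delta z+\beta\cdot\nabla z\|^2\leqslant C\|\phi\|^2$, and note that integration by parts gives $|(\Delta z,\beta\cdot\nabla z)_{\mathbb{T}^d}|\leqslant C\|\nabla z\|^2$.

If $\Omega$ is a polytope, then $\eps\leqslant h^2$, and \eqref{eq:dual} yields
$$
\eps\|z\|_{\partial\Omega}\leqslant C\eps^{3/4}\|\phi\|\leqslant Ch^{3/2}\|\phi\|.
$$
Thus $\tn{z}\leqslant C\|\phi\|$ for both kinds of domain. For any $v\in\Sigma_h$,
$$
(e,\phi)=\eps(\partial_ne,z)_{\partial\Omega}+b_h(e,v)+b_h(e-\tilde e,z-v)+b_h(\tilde e,z-v).
$$
By \eqref{eq:bcont}, \eqref{eq:min} and Lemma~\ref{lem:J}, we arrive at
\begin{equation}\label{eq:rep}
|(e,\phi)|\leqslant CR\|\phi\|+Ch^sK\tn{z-v}+|b_h(\tilde e,z-v)|.
\end{equation}

\subsection{The polynomial partner}
Let $\phi$ be the part of the Fourier series of $\tilde e$ with frequencies $|\xi|\leqslant1/\ell$. Then $\|e-\phi\|_\Omega\leqslant C\ell^sK$ and $\|\phi\|\leqslant C(\|e\|+h^sK)$. The symbol of $L^*$ has modulus at least $1+\eps|\xi|^2$, and $t\mapsto(1+t^2)^{(p+1)/2}/(1+\eps t^2)$ is nondecreasing. So, by \eqref{eq:bal},
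\begin{equation}\label{eq:zreg}
h^{s+p}\|z\|_{H^{p+1}}\leqslant\frac{Ch^{s+p}\ell^{-p-1}}{1+\eps\ell^{-2}}\|\phi\|\leqslant C\ell^s\|\phi\|.
\end{equation}

Let $v$ be the $L^2(\Omega)$ projection of $z$ onto $\Sigma_h$. By quasi-uniformity, $\|D_h^j(z-v)\|_\Omega\leqslant Ch^{p+1-j}\|z\|_{H^{p+1}}$ for $j\leqslant2$. As $\eps\leqslant h$, it follows that $\tn{z-v}\leqslant Ch^p\|z\|_{H^{p+1}}$. By \eqref{eq:adj},
$$
b_h(\tilde e,z-v)=(L\tilde e,z-v)-\big(\tilde e,(\beta\cdot n)(z-v)+\eps\partial_n(z-v)\big)_{\partial\Omega}.
$$
Here $z-v\perp\Sigma_h$, and the $L^2$ distance of $L\tilde e$ from $\Sigma_h$ is at most $C(h^{s-1}+\eps h^{s-2})K$. So both terms are bounded by $Ch^{s+p}K\|z\|_{H^{p+1}}$. Combining \eqref{eq:R}, \eqref{eq:rep} and \eqref{eq:zreg}, we obtain
$$
\|e\|^2=(e,\phi)+(e,e-\phi)\leqslant C(\delta\|e\|+C_\delta\ell^sK)(\|e\|+\ell^sK).
$$
With $\delta$ small, this gives $\|e\|\leqslant C\ell^s(\|u\|_{H^s}+\|e\|)$. Since $\ell\to0$ as $h\to0$, part (a) follows.

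\subsection{The streamline partner}
On $\mathbb{R}^d$, define $Q_hg:=h^{-d}\sum_\mu(g,B_\mu)_{\mathbb{R}^d}B_\mu$. This operator is local, symmetric and $L^2$ bounded, and it reproduces affine functions. It is therefore bounded in $H^1$ and $H^2$, and
$$
\|g-Q_hg\|_{H^1}\leqslant Ch\|g\|_{H^2},\qquad\|g-Q_hg\|_{H^{-1}}\leqslant Ch\|g\|_{L^2}.
$$
The differentiation formula for B-splines and summation by parts give $\partial_1Q_hg=\tilde Q_h\partial_1g$. Here $\tilde Q_h$ has the same form as $Q_h$, except in the variable $x_1$, where it averages against cubic B-splines and expands in linear ones. It is local and $L^2$ bounded, and its adjoint reproduces constants. Hence
$$
\|\partial_1Q_hg\|_{L^2}\leqslant C\|\partial_1g\|_{L^2},\qquad\|\partial_1(g-Q_hg)\|_{H^{-1}}\leqslant Ch\|\partial_1g\|_{L^2}.
$$

Take $\phi:=e$, extended by zero. Fix $\zeta_i\in C_c^\infty(O_i)$ with $\sum_i\zeta_i=1$ near $\overline\Omega$, and put $v:=\sum_iQ_h(\zeta_iz)$, each term being formed in its own chart. For small $h$, we have $v\in\Sigma_h$. The functions $\zeta_iz$ obey the bound \eqref{eq:dual}. By the estimates above, so does $v$, and
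$$
\tn{z-v}\leqslant C\|e\|,\qquad\|L^*(z-v)\|_{H^{-1}(\Omega)}\leqslant Ch\|e\|.
$$
Let $\zeta:=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/h\}$, with $\zeta=1$ on the torus. On the strip where $\zeta<1$, the $L^2$ norm of $\tilde e$ is at most $C(h^{1/2}\|\tilde e\|_{\partial\Omega}+h\|\tilde e\|_{H^1})\leqslant CR$. Therefore $h\|\zeta\tilde e\|_{H^1}+\|(1-\zeta)\tilde e\|\leqslant CR$. Since $z-v\in H^2$ and $\zeta\tilde e\in H^1_0(\Omega)$,
$$
|b_h(\tilde e,z-v)|=\big|(\zeta\tilde e+(1-\zeta)\tilde e,\ L^*(z-v))-\eps(\partial_n\tilde e,z-v)_{\partial\Omega}\big|\leqslant CR\|e\|.
$$
Now \eqref{eq:rep} gives $\|e\|\leqslant CR$. By \eqref{eq:R} with $\delta$ small, $\|e\|\leqslant Ch^s(\|u\|_{H^s}+\|e\|)$, and part (b) follows. \qed

\section{Concluding remarks}\label{sec:conc}

For the convection--diffusion problem, the robust $L^2$ order is decided by the partner in the adjoint identity. A polynomial partner of degree $p$ permits exactly the order $k+1-\frac{k+1}{k+p+2}$ on general meshes, so the half order lost in \eqref{eq:half} cannot be recovered by a better stabilization. The same barrier holds for the Navier--Stokes equations. Raising the test degree narrows the gap without closing it.

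The lower bounds concern estimates whose constants are controlled by norms of order $k+1$ of the solution. They do not exclude the order $k+1$ under stronger assumptions on the solution or on $f$, or on meshes fitted to the flow. Three questions are not answered here. On polytopes, the upper bounds are proved only for $\eps\leqslant h^2$. We do not know whether the exponent $\eta$ of Theorem~\ref{thm:every} is sharp. For the Navier--Stokes equations, it remains to decide whether the order $\alpha$ is attained for $p>k$, and whether a partner transported by the computed velocity gives the order $k+1$.

\end{document}
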